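\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bs}{\mathbin{\natural}}

\title{From one dot--zero exchange to exotic 4-manifolds with $b_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Konno, Mallick and Taniguchi on exotic
pairs with $b_2=1$ inside cobordisms between surgeries on a knot. The pair is
obtained by adding two unknots to a Kirby diagram and putting a dot on one or
the other, and it is distinguished by the adjunction inequality for Stein
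domains. The argument streamlines a method of Akbulut--Matveyev and
Akbulut--Yasui. It uses no Floer homology, no gauge theory for families, and no
hypothesis on the knot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth structures on a $4$-manifold tend to be hard to tell apart when its
homology is small. Akbulut \cite{Ak91} found a compact exotic pair with $b_2=1$,
and many later examples were detected by the adjunction inequality
\cite{AM97,AY13}. Konno, Mallick and Taniguchi \cite{KMT23} constructed such
pairs inside certain cobordisms between surgeries on a knot. Their proof
combines Seiberg--Witten theory for families, involutive Heegaard Floer
homology, filtered instanton homology, and a theorem of Akbulut and Ruberman
\cite{AR16}. Here we prove their theorem without any of these four tools.

The idea is as follows. To a Kirby diagram of $W$, add two unknots $A$ and $B$
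with linking number one, where $B$ is split from the diagram and $A$ is tangled
with the $2$-handles. Put a dot on one of them and framing $0$ on the other. The
two choices give homeomorphic submanifolds of $W$. With the dot on $B$, the
manifold also contains $W$, and hence every surface that $W$ contains. With the
dot on $A$, it has no essential surface of small genus and given square,
provided that all the $2$-handles wind through $A$ suitably and often enough.

\subsection{Exotic 4-manifolds with $b_2=1$}

Let $K\subset S^3$ be a knot and let $m\geq 2$. Present $S^3_{1/m}(K)$ by the
$0$-framed knot $K$ and a $(-m)$-framed meridian. A $(-1)$-framed $2$-handle
attached along a meridian of the latter curve gives a cobordism from
$S^3_{1/m}(K)$ to $S^3_{1/(m-1)}(K)$. Following \cite{KMT23}, let $W_m(K)$ be the
complement in this cobordism of an open neighborhood of an arc joining its two
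ends. It is simply connected, its intersection form is $(-1)$, and
\[
\partial W_m(K)=-S^3_{1/m}(K)\,\#\,S^3_{1/(m-1)}(K).
\]

\begin{thm}\label{main}
For every knot $K\subset S^3$ and every positive integer $n$, there are compact
smooth codimension-$0$ submanifolds $M_n(K)$ and $M_n'(K)$ of $W_{2n}(K)$ with
the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item They are homeomorphic, but not diffeomorphic with either orientation.
\item Both have the homotopy type of $W_{2n}(K)$, so both are simply connected
with $b_2=1$.
\item Their boundaries are diffeomorphic, and are smoothly homology cobordant to
$\partial W_{2n}(K)$.
\end{enumerate}
The pairs can be chosen so that $\partial M_n(K)$ and $\partial M_{n'}(K')$ are
not homeomorphic whenever $(K,n)\neq(K',n')$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{KMT23}. There $K$ is assumed to be strongly
invertible, with $\underline{V}^\tau_0(K)>V_0(K)>0$ and $h(S^3_1(K))<0$, and the
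last assertion is made for $K=K'$.
\end{rem}

\subsection{Connections with earlier work}

Comparing genera before and after a dot--zero exchange is the method of Akbulut
and Matveyev \cite{AM97}. The closest earlier result is due to Akbulut and Yasui
\cite{AY13}, who modify any $2$-handlebody with $b_2>0$ into arbitrarily many
exotic Stein domains embedded in it; Yasui \cite{Ya25} has since obtained
infinite exotic families. Once one observes that $W_{2n}(K)$ is a $2$-handlebody,
(a)--(c) can also be deduced from Theorem 1.1 and Proposition 4.5 of \cite{AY13}.
So what we offer is the proof, and not the removal of the hypotheses on $K$.

The algorithm of \cite{AY13}, which is designed to prove more, first slides the
handles to exhibit a basis of $H_2$. It then inserts separate corks into the
individual $2$-handles, with parameters chosen from their rotation numbers,
Thurston--Bennequin numbers and genera. It builds explicit surfaces for the
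upper bounds on genus, and it uses Gluck's theorem on diffeomorphisms of
$S^1\times S^2$ to embed the twisted manifolds. These steps disappear here. We
add two curves, however many handles there are. One move on fronts
(Lemma~\ref{lap}), applied to all components alike, produces both the
contractible piece and the lower bound on genus. One $2$-handle attachment gives
both embeddings, and no basis, rotation number or surface is ever computed.

Three further ideas are borrowed. Raising the Thurston--Bennequin number by band
sums with alternately oriented strands comes from \cite{AM98}. Conway, Piccirillo
and Powell \cite{CPP22} make a disk exterior Stein by changing how the
$2$-handles link a single new $1$-handle. Undoing crossings with a $0$-framed
meridian is the Kirby calculus form of Mazur's argument in \cite{Ma61}.

\section{Main ingredients}

Manifolds are compact, oriented and smooth. Surfaces are closed, connected,
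oriented and smoothly embedded. A \emph{$2$-handlebody} is obtained from $B^4$ by
attaching $1$- and $2$-handles. For $4$-manifolds, $X\subset X'$ means that $X$
embeds smoothly in $X'$. We use Kirby calculus as in \cite{GS99}.

\subsection{A constraint from Stein geometry}

By a \emph{Legendrian diagram} we mean a front in Gompf's standard form
\cite[Definition 2.1]{Go98}, with an orientation and an integer framing on each
component. The front lies in a rectangular box, and the feet of each $1$-handle
lie opposite one another on the two vertical sides. To pass to dotted circle
notation, join matching ends of strands by disjoint nested arcs outside the box,
and put a small dotted circle around the arcs of each $1$-handle. Framings are
measured in that picture. The contact framing of a component $\Lambda$ is then
\[
\tb(\Lambda)=\operatorname{writhe}(\Lambda)-\#\{\text{left cusps of }\Lambda\}.
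\]
Every $2$-handlebody $X$ has a Legendrian diagram \cite[Theorem 2.2]{Go98}. Since
there are no $3$-handles, $H_2(X;\Z)$ is a subgroup of the free abelian group on
the $2$-handles $h_i$.

The following textbook inequality is the only place where gauge theory enters.

\begin{thm}[{see \cite[Chapter 11]{GS99}}]\label{adjunction}
Let $X$ be given by a Legendrian diagram in which each component $\Lambda_i$ has
framing $\tb(\Lambda_i)-1$. If a surface $\Sigma\subset X$ represents a nonzero
class $\sum a_ih_i$, then
\[
2g(\Sigma)-2\ \geq\ \Sigma\cdot\Sigma+\Bigl|\sum a_i\rot(\Lambda_i)\Bigr|.
\]
\end{thm}

Indeed, such an $X$ is Stein, with $c_1$ represented by the rotation numbers
(\cite{El90}, \cite[Proposition 2.3]{Go98}), and this is the adjunction
inequality for Stein domains \cite{LM97,AM97}. For negative squares it rests on
\cite{FS95,OS00}.

\begin{cor}\label{slack}
Let $k\geq0$, and let $X$ be given by a Legendrian diagram whose framings satisfy
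$f_i\leq\tb(\Lambda_i)-1-k$ for all $i$. Then every homologically nonzero surface
$\Sigma\subset X$ satisfies $2g(\Sigma)-2\geq\Sigma\cdot\Sigma+k$.
\end{cor}

\begin{proof}
Write $[\Sigma]=\sum a_ih_i$, and orient $\Sigma$ so that
$\sum a_i\rot(\Lambda_i)\geq0$. A zigzag preserves the smooth link, lowers $\tb$
by one, and changes $\rot$ by $+1$ or $-1$, as we please. Add
$s_i=\tb(\Lambda_i)-1-f_i\geq k$ zigzags to $\Lambda_i$, all raising $\rot$ if
$a_i\geq0$ and all lowering it otherwise. Theorem~\ref{adjunction} now applies,
and the sum in it has grown by $\sum|a_i|s_i\geq k$.
\end{proof}

\subsection{A move on fronts}

Consider a Legendrian diagram, and let $A$ be the dotted circle of its top
$1$-handle. We draw the joining arcs of this handle above the box, and those of
all other $1$-handles below the box.

\begin{lem}\label{lap}
Choose a component $\Lambda$ and a direction, left or right. Keeping the other
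components fixed, one can change $\Lambda$ so that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda$ makes one more pass over the top $1$-handle, in the chosen
direction, and no other new pass over a $1$-handle;
\item $\tb(\Lambda)$ increases by one;
\item the link obtained from the dotted circle picture by deleting $A$ is
unchanged up to isotopy.
\end{enumerate}
\end{lem}

\begin{proof}
We first perform a Legendrian isotopy inside the box, which we may make taller
along with the top pair of feet. Give $\Lambda$ a cusp, by a Legendrian
Reidemeister I move if needed. By Reidemeister II moves, drag the cusp along a
steep path until it is higher than the rest of the front. Its upper branch now
has nothing above it. If this branch runs in the wrong direction, add a
Reidemeister I swallowtail on its upper side; the top arc of the swallowtail runs
the other way. Thus $\Lambda$ has an arc that runs in the chosen direction and has
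nothing above it.

Draw a horizontal strand $\ell$ above the whole front, joining the feet of the
top $1$-handle and oriented in the chosen direction. Merge $\ell$ with that arc of
$\Lambda$ by replacing the two parallel arcs with a crossing, as in
Figure~\ref{fig}. This gives (i). No cusp is created, and in a front a crossing
of two strands with the same horizontal direction is positive. This gives (ii).
Finally, the joining arc of $\ell$ is the innermost one above the box. The loop
that it forms with $\ell$ therefore bounds a region of the plane that meets no
other curve except $A$. Once $A$ is deleted, this loop is a Reidemeister I kink,
which gives (iii).
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
\foreach \s in {0,7.5}{
 \begin{scope}[xshift=\s cm]
  \draw (0,0.8) circle (0.3);
  \draw (5,0.8) circle (0.3);
  \draw[dashed] (0,1.1) .. controls (0,2.6) and (5,2.6) .. (5,1.1);
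  \draw (2.5,2.22) ellipse (0.15 and 0.35);
  \fill (2.5,2.57) circle (2pt) node[above right] {$A$};
 \end{scope}}
\draw[thick,->] (0.3,0.8) -- (4.7,0.8);
\node[above] at (1.2,0.8) {$\ell$};
\draw[thick,->] (1,0) -- (4,0);
\node[left] at (1,0) {$\Lambda$};
\draw[->] (5.8,0.8) -- (6.7,0.8);
\begin{scope}[xshift=7.5cm]
 \draw[thick,->] (1,0) -- (1.6,0) .. controls (2.5,0) and (2.5,0.8) ..
   (3.4,0.8) -- (4.7,0.8);
 \draw[white,line width=5pt] (1.6,0.8) .. controls (2.5,0.8) and (2.5,0) ..
   (3.4,0);
 \draw[thick,->] (0.3,0.8) -- (1.6,0.8) .. controls (2.5,0.8) and (2.5,0) ..
   (3.4,0) -- (4,0);
\end{scope}
\end{tikzpicture}
\caption{The move of Lemma~\ref{lap}. The joining arc is dashed, and earlier
passes over the handle are not shown.}\label{fig}
\end{figure}

\subsection{Contractible 4-manifolds}

We need two classical facts. The second serves only for the last sentence of
Theorem~\ref{main}.

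\begin{thm}[Freedman \cite{Fr82}; see also \cite{Bo86}]\label{freedman}
Every homeomorphism between the boundaries of two compact contractible
$4$-manifolds extends to a homeomorphism between the manifolds.
\end{thm}

\begin{thm}[Mazur \cite{Ma61}]\label{mazur}
There is a compact contractible smooth $4$-manifold $N\subset B^4$ with
$\pi_1(\partial N)\neq1$.
\end{thm}

\section{Small exotic manifolds}

\subsection{Proof of Theorem~\ref{main}}

Put $W=W_{2n}(K)$. We first check that $W$ is a $2$-handlebody. The $2$-handle of
the defining cobordism is attached inside the surgery solid torus. So the
fundamental group of the cobordism is a quotient of the knot group in which both
surgery slopes $\mu\lambda^{2n}$ and $\mu\lambda^{2n-1}$ die, and it is therefore
trivial. Hence the deleted arc is isotopic to a product arc missing the handle,
and $W$ is $Y^\circ\times[0,1]$ with one $2$-handle attached, where $Y^\circ$ is
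$S^3_{1/2n}(K)$ minus an open ball. A Heegaard splitting builds $Y^\circ$ from one
$0$-handle and handles of index $1$ and $2$, as required.

For a $4$-manifold $Z$, let $G(Z)$ be the least genus of a surface in $Z$ with
self-intersection $\pm1$, or $\infty$ if there is none. This number does not
depend on the orientation of $Z$, and
\begin{equation}\label{mono}
Z\subset Z'\quad\Longrightarrow\quad G(Z)\geq G(Z').
\end{equation}
Since the intersection form of $W$ is $(-1)$, the number $G(W)$ is finite. Put
$k=2G(W)$.

\medskip\noindent\textbf{The pair.}
Take a Legendrian diagram of $W$, with dotted circles $U$ below the box and
framed link $L$. Add a $0$-framed Legendrian unknot $B$ in the box, away from the
rest of the front. The diagram now represents
\[
X=W\bs(S^2\times D^2).
\]
Attaching a $3$-handle to $X$ gives back $W$, so $X\subset W$.

Next add a new top $1$-handle, with dotted circle $A$. Apply Lemma~\ref{lap} an
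odd number of times to each component of $L\cup B$, in alternating directions,
and leave all framing coefficients as they were. By part (ii) of the lemma, we
can continue until every framing is at most $\tb-1-k$. Call the resulting
$2$-handlebody $M$. By Corollary~\ref{slack}, a surface in $M$ of
self-intersection $\pm1$ satisfies $2g-2\geq-1+2G(W)$. Hence
\begin{equation}\label{gap}
G(M)>G(W).
\end{equation}

From here on we use only three smooth properties of the diagram of $M$.
\begin{enumerate}[label=(P\arabic*)]
\item Deleting $A$ leaves the diagram of $X$, up to isotopy. In particular, $B$ is
an unknot split from $U\cup L$.
\item $A$ is an unknot, $\lk(A,B)=\pm1$, and $A\cup B$ lies in a ball disjoint
from $U$.
\item $A$ is homotopic in $S^3\setminus(U\cup B)$ to a small meridian of $B$.
\end{enumerate}
Property (P1) is part (iii) of the lemma. Property (P2) follows from part (i): the
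passes of $B$ over the new $1$-handle alternate and are odd in number, and $B$
passes over no other $1$-handle. Property (P3) follows from (P2), because the
complement of the unknot $B$ in that ball has fundamental group $\Z$.

Let $M'$ be the $2$-handlebody obtained by moving the dot from $A$ to $B$ and
giving $A$ the framing $0$. This makes sense because $U\cup B$ is an unlink.

\begin{claim}\label{homeo}
$M$ and $M'$ have the same boundary, and its identity map extends to a
homeomorphism $M\to M'$.
\end{claim}

\begin{proof}
The link $A\cup B$ alone defines a manifold $C$ when $A$ is dotted, and a manifold
$C'$ when $B$ is dotted. By (P2), each is $S^1\times B^3$ with a $2$-handle attached
along a generator of the fundamental group, so each is contractible. Both are
bounded by the $0$-surgery on $A\cup B$. As $A\cup B$ is split from $U$, we obtain
$M$ from $C$, and $M'$ from $C'$, by attaching the same handles $U$ and $L$ to this
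common boundary. Extend its identity map to a homeomorphism $C\to C'$ by
Theorem~\ref{freedman}, and use the identity on the remaining handles.
\end{proof}

\begin{claim}\label{contains}
$W\subset M'$, and the inclusion is a homotopy equivalence.
\end{claim}

\begin{proof}
By (P1), $M'$ is obtained from $W$ by attaching the $1$-handle $B$ and then the
$2$-handle $A$. The first step gives $W\bs(S^1\times B^3)\simeq W\vee S^1$. By
(P3), the second attaches a $2$-cell along a loop homotopic to this $S^1$.
\end{proof}

\begin{claim}\label{embeds}
$M\subset W$ and $M'\subset W$.
\end{claim}

\begin{proof}
Attach a $0$-framed $2$-handle along a small meridian $c$ of $A$. Since
$X\subset W$, it suffices to show that the result is $X$ in both cases.

In $M$, the handle $c$ cancels the $1$-handle $A$. The effect is to erase $A$ and
$c$, and by (P1) this leaves $X$.

In $M'$, sliding a strand of $L$ or of $A$ over $c$ passes that strand through $A$.
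Such a slide leaves the framed link $L$ in $S^3\setminus(U\cup B)$ unchanged,
keeps $c$ a $0$-framed meridian of $A$, and alters at most the framing of $A$.
Slides and isotopies therefore realize any generic homotopy of $A$ in
$S^3\setminus(U\cup B)$. By (P3), we can make $A$ a small meridian of $B$. Then
$A\cup B\cup c$ is split from $U\cup L$ by (P1), and $A$ cancels the $1$-handle $B$.
What remains is $U\cup L$ together with the split $0$-framed unknot $c$, which is
again $X$.
\end{proof}

\noindent\textbf{Conclusion.}
Let $N_j$ be the boundary sum of $j\geq0$ copies of the manifold $N$ of
Theorem~\ref{mazur}, with $N_0=B^4$. For any $4$-manifold $Z$ with connected
boundary we have $Z\subset Z\bs N_j\subset Z$. The first inclusion is a homotopy
equivalence, and the second is obtained by placing the copies of $N$ in a collar
of $\partial Z$. Set
\[
M_n(K)=M\bs N_j,\qquad M_n'(K)=M'\bs N_j,
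\]
with $j$ to be chosen below. Claims~\ref{contains} and~\ref{embeds} give a chain
of embeddings
\[
M_n(K)\ \subset\ M\ \subset\ W\ \subset\ M_n'(K)\ \subset\ M'\ \subset\ W.
\]
In particular, both manifolds lie in $W$.

(a) They are homeomorphic by Claim~\ref{homeo}. They are not diffeomorphic,
because \eqref{mono} and \eqref{gap} give
\[
G(M_n(K))\ \geq\ G(M)\ >\ G(W)\ \geq\ G(M_n'(K)).
\]

(b) The inclusion $W\subset M_n'(K)$ is a homotopy equivalence by
Claim~\ref{contains}, and $M_n(K)$ is homeomorphic to $M_n'(K)$.

(c) Both boundaries are $\partial M\,\#\,\partial N_j$. Push $W$ into the interior
of $M_n'(K)$, and let $V$ be the closure of its complement. By excision,
$H_*(V,\partial W)\cong H_*(M_n'(K),W)=0$. By duality,
$H_*(V,\partial M_n'(K))=0$ as well. So $V$ is a smooth homology cobordism.

Finally, $\pi_1(\partial M_n(K))$ has $j$ nontrivial free factors
$\pi_1(\partial N)$, so by Grushko's theorem its rank is at least $j$. Enumerate
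the countably many pairs $(K,n)$, and for each in turn choose $j$ larger than the
ranks of all earlier boundary groups. The boundaries then have pairwise
nonisomorphic fundamental groups. This proves Theorem~\ref{main}. \qed

\medskip
The argument used very little about $W_{2n}(K)$, and it proves the following case
of the results of \cite{AY13}.

\begin{prop}
Every $2$-handlebody $W$ with nonzero intersection form contains two homeomorphic,
nondiffeomorphic codimension-$0$ submanifolds that are homotopy equivalent to $W$
and whose boundaries are homology cobordant to $\partial W$. They differ by a
single dot--zero exchange.
\end{prop}

\begin{proof}
Choose a class of square $\pm q$ with $q>0$. Define $G$ using surfaces of
self-intersection $\pm q$, put $k=2G(W)+q$, and repeat the proof with $j=0$.
\end{proof}

\begin{rem}
When $h(S^3_1(K))<0$, the manifolds $S^3_{1/m}(K)$, $m\geq1$, are linearly
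independent in the homology cobordism group \cite[Theorem 1.8]{NST24}. By (c),
our boundaries for different $n$ are then not even homology cobordant, just as in
\cite{KMT23}. On the other hand, the proof in \cite{KMT23} shows along the way
that a specific diffeomorphism of $\partial W_{2n}(K)$ does not extend smoothly
over $W_{2n}(K)$. That statement is not part of their Theorem 1.1, and our
argument neither uses nor recovers it.
\end{rem}

\end{document}
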